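# Total Deconfounding: Generating Unconfounded Samples under Dense Hidden Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for high-dimensional data with dense hidden confounding have been developed one task at a time. We show that in Gaussian models the confounding can be removed once, before any analysis. A randomized principal component adjustment turns $n$ observations with $q$ hidden confounders into $n-q$ observations that are close in total variation to an i.i.d. sample from the unconfounded model. The regression coefficients, the covariance matrix and the noise level are preserved, and no sparsity is assumed. Guarantees for confidence intervals, false discovery control, graphical models and causal discovery therefore carry over from the unconfounded theory. For a bounded number of confounders with dense random loadings, strength $\lambda$ and bounded effect on the response, the distance vanishes when $p\gg n$ and $\lambda^2\gg\sqrt n+\sqrt p/n^{1/4}$. For the covariates alone, the strength condition reduces to $\lambda^2\gg\sqrt{p/n}$. Already for one confounder, no transformation can improve the order of any of these thresholds.

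## 1. Introduction

Batch effects, ancestry and other unrecorded variables can influence thousands of measurements in the same study. A standard description of this situation is the linear model

$$Y_i=\beta^\intercal X_{i,\cdot}+\phi^\intercal H_{i,\cdot}+e_i,\qquad X_{i,\cdot}=\Psi^\intercal H_{i,\cdot}+E_{i,\cdot},\qquad 1\le i\le n,\tag{1}$$

with observed covariates $X_{i,\cdot}\in\mathbb R^p$ and hidden confounders $H_{i,\cdot}\in\mathbb R^q$. Guo, Ćevid and Bühlmann [13] showed that dense confounding need not cost anything for inference on one coefficient. Under sparsity conditions, their Doubly Debiased Lasso attains the asymptotic variance of the model without confounders.

It is natural to ask whether this is special to one coefficient and one estimator. An analyst may also want to select variables, estimate a network, or cross-validate and bootstrap an entire pipeline. We ask when dense confounding is free for all such purposes at once.

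### 1.1. Our Results and Contributions

We construct a random $(n-q)\times n$ matrix $\mathcal R$, the *Refill transform*, from one singular value decomposition of $X$. Theorem 1 compares $(\mathcal RX,\mathcal RY)$ with $n-q$ independent observations from (1) with the confounders deleted. Apart from small failure probabilities, their total variation distance is at most a constant times

$$\varepsilon=\Big(1+\frac p{n\lambda^2}\Big)\Big(q\sqrt{\frac n{p_*}}+\frac{\rho\sqrt n}{\lambda^2}\Big).\tag{2}$$

Here $\lambda$ is the strength of the weakest confounder, $p_*$ is the effective number of covariates that a confounder affects, and $\rho$ is the ratio of confounding to noise in the response. The errors $E$ and $e$ are Gaussian, and the loadings are centered and sub-Gaussian. The vector $\beta$ is arbitrary. The covariance of $E_{i,\cdot}$ is unknown and need only have bounded condition number and scale.

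The contributions are as follows.

1. We reduce the confounded model to the unconfounded one. Any procedure run on the transformed data has nearly its unconfounded coverage, power and error rates, for all but a small fraction of loading matrices. For sign-invariant procedures and block-diagonal covariances, this holds for every sufficiently dense loading matrix.
2. We show that (2) identifies when such a reduction exists. For one confounder with Gaussian loadings, every transformation fails if $p_*$ is a small multiple of $n$, or if $p_*=p\ge n$ and $\varepsilon$ exceeds a constant.

### 1.2. Related Work

Spectral deconfounding was introduced for sparse estimation in [6] and extended to confidence intervals in [13]. Later work treats multiple testing [29], factor-augmented regression [11], and nonlinear models [20, 22, 27, 32]. A parallel literature considers covariance matrices, graphical models and causal graphs [7, 12, 28, 31]. Each of these papers analyzes particular estimators. We are not aware of an earlier approximation for the law of the whole adjusted data set.

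Theorem 1 of [13] requires at least $\lambda^2\gg n\log p+\sqrt p$, a sparse precision column and restricted eigenvalue conditions for the transformed designs. For bounded $q$ and $\rho$ and $p_*\asymp p\gg n$, our strength condition is weaker by polynomial factors, and the other two conditions are not needed. On the other hand, [13] allows sub-Gaussian $E$ and fixed loadings, so neither theorem contains the other.

Removing principal components is common in genomics [23], and it can create false positives in large samples [9]. Our results give the regime in which a version of this adjustment is valid for every downstream analysis.

Several tools are borrowed. The comparison of experiments is due to Le Cam [17], and reductions in total variation for spiked models appear in [3, 4]. The scale $\sqrt{p/n}$ is the spectral threshold of [1]. Likelihood ratios of random spikes are analyzed in [21, 24], and we use the second moment method of the latter. Eldan [10] showed that a missing random direction is hard to detect in an isotropic sample. Conditioning on leading singular vectors is used in [8], and resolvent bounds for principal components are developed in [2]. The difficulty here is that the removed directions depend on the retained data, whose covariance is unknown.

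**Notation.** We write $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle\cdot,\cdot\rangle$ for the trace inner product. A standard Gaussian matrix has i.i.d. $N(0,1)$ entries. Positive constants $c,C$ may change between appearances and depend only on the constant $L\geq 1$ below. The relation $a_n\ll b_n$ means $a_n/b_n\to0$.

## 2. Hidden Confounding Model

In matrix form, (1) reads

$$X=H\Psi+E,\qquad Y=X\beta+H\phi+e.\tag{3}$$

We treat $H\in\mathbb R^{n\times q}$ as deterministic. Random confounders independent of $(\Psi,E,e)$ are covered by conditioning. They may be discrete, heavy-tailed or dependent across observations.

Only the products $H\Psi$ and $H\phi$ matter. We normalize $\Psi\Psi^\intercal$ to be of order ${\rm I}_q$ and let $H$ carry the strengths, which may differ by orders of magnitude. Unless stated otherwise, $1\le q\le n/2$ and $n\le p$.

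Let $m=n-q$. Our benchmark is the law $P_{\beta,\Sigma,\sigma}$ of $m$ independent pairs $(x_i,y_i)$ with

$$x_i\sim N(0,\Sigma),\qquad y_i\mid x_i\sim N(\beta^\intercal x_i,\sigma^2),$$

where $\Sigma$ is the covariance of $E_{i,\cdot}$ and $\sigma^2$ is the variance of $e_i$. With Gaussian errors, this is exactly what an oracle obtains by observing $H$ and projecting it out.

## 3. The Refill Transform

### 3.1. Construction

Let $s_1\ge\dots\ge s_n$ be the singular values of $X$, with left and right singular vectors $u_i$ and $v_i$. Put

$$U=(u_1,\dots,u_q),\qquad V=(v_1,\dots,v_q),\qquad\Lambda={\rm diag}(s_1,\dots,s_q).$$

Let $U_\perp\in\mathbb R^{n\times m}$ be an orthonormal basis of the complement of $U$, chosen as a measurable function of $U$. Independently of the data and of each other, draw a Haar orthogonal $m\times m$ matrix $O$ and a standard Gaussian $m\times q$ matrix $\xi$. Define

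$$\mathcal R=O\big(U_\perp^\intercal+\xi\Lambda^{-1}U^\intercal\big),\qquad X^\circ=\mathcal RX,\qquad Y^\circ=\mathcal RY.\tag{4}$$

Thus $X^\circ=O(U_\perp^\intercal X+\xi V^\intercal)$. The first term is the usual principal component residual, which has no variation in the directions $V$. The second term restores variation of order one in those directions, and the rotation makes the rows exchangeable. Since the same matrix multiplies $X$ and $Y$, the residual $Y^\circ-X^\circ\beta$ does not involve $\beta$. This is why no condition on $\beta$ is needed.

### 3.2. Method Overview and Choice of the Number of Confounders

**Algorithm 1.**

1. Compute the SVD of $X$.
2. If $q$ is unknown, use $\widehat q=\#\{i:s_i^2>(1+t\sqrt{n/p})\,s_n^2\}$ for a threshold $t>0$.
3. Form $(X^\circ,Y^\circ)$ by (4).
4. Apply any procedure designed for unconfounded data.

Remark 1 gives the admissible range of $t$.

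## 4. Theoretical Justification

### 4.1. Model assumptions

The first assumption concerns the unconfounded part of the model.

**(A1)** The rows of $E$ are i.i.d. $N(0,\Sigma)$ with $L^{-1}{\rm I}\preceq\Sigma\preceq L{\rm I}$, and $e\sim N(0,\sigma^2{\rm I}_n)$ with $\sigma>0$. The variables $\Psi$, $E$ and $e$ are independent.

The second assumption expresses denseness.

**(A2)** For some $0<p_*\le p$ and all $A\in\mathbb R^{q\times p}$,
$$\mathbb E\exp\langle A,\Psi\rangle\le\exp\big(\|A\|_F^2/(2p_*)\big).$$
Moreover, $L^{-1}{\rm I}\preceq\Psi\Psi^\intercal\preceq L{\rm I}$ with probability at least $1-\eta$.

Suppose that $d\ge Cq$ columns of $\Psi$ are i.i.d. centered isotropic sub-Gaussian vectors divided by $\sqrt d$, and that the others vanish. Then (A2) holds with $L=2$, $p_*\asymp d$ and $\eta\le2\exp(-cd)$. Loading models of this kind are used to justify dense confounding in [13].

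Random signs are also enough. Take a fixed well-conditioned $\Psi^0$ and multiply its columns by independent uniform signs. Then $\eta=0$ and $p_*=\min\{p,1/\max_l\|\Psi^0_{\cdot,l}\|^2\}$. Up to constants, (A2) is preserved under right multiplication by a well-conditioned matrix. It therefore covers confounding that propagates through a causal graph among the covariates.

Some genericity of the loadings is unavoidable. For a fixed unit vector $\psi=\Psi^\intercal$ and a Gaussian confounder of variance $v$, the pairs $(\Sigma,v)=({\rm I},t+1)$ and $({\rm I}+\psi\psi^\intercal,t)$ give the same law of $X$. Their unconfounded samples are asymptotically singular.

The last assumption names the remaining quantities in (2).

**(A3)** $H^\intercal H\succeq n\lambda^2{\rm I}_q$ with $\lambda>0$, and $\|H\phi\|^2\le n\rho\sigma^2$. Subject to this bound, $\phi$ may be any function of $\Psi$.

For confounders with unit covariance, $\lambda$ corresponds to $\lambda_q(\Psi)$ in [13]. Pervasive confounding means $\lambda^2\asymp p$.

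### 4.2. Main Results

#### 4.2.1. Approximation in total variation

**Theorem 1.** *Suppose that (A1)–(A3) hold, and let $\varepsilon$ be given by (2). For every $\beta\in\mathbb R^p$ and every measurable function $f$ with values in $[0,1]$,*

$$\mathbb E\,\Big|\,\mathbb E\big[f(X^\circ,Y^\circ)\mid\Psi\big]-\int f\,dP_{\beta,\Sigma,\sigma}\Big|\le C\big(\varepsilon+\eta+\exp(-n)\big).\tag{5}$$

*In particular, the right-hand side bounds the total variation distance between the law of $(X^\circ,Y^\circ)$ and $P_{\beta,\Sigma,\sigma}$.*

The proof is in Appendix A. The function $f$ may depend on $(\beta,\Sigma,\sigma)$, as the indicator that an interval covers $\beta_j$ does. The absolute value is inside the expectation, so errors cannot cancel across loading matrices.

Let $q$ and $\rho$ be bounded and $p_*\asymp p$. Then $\varepsilon\to0$ if

$$p\gg n\qquad\text{and}\qquad\lambda^2\gg\sqrt n+\sqrt p/n^{1/4}.\tag{6}$$

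For pervasive confounding, $\varepsilon\asymp\sqrt{n/p}$. Statements about $X^\circ$ alone do not involve $\phi$, so we may take $\rho=0$. They require only $p\gg n$ and $\lambda^2\gg\sqrt{p/n}$.

**Remark 1.** Theorem 1 also holds with $\widehat q$ in place of $q$, for any threshold $C\le t\le c\lambda^2\sqrt{n/p}$. Indeed, for small $\varepsilon$, Lemma 1(i) gives $s_n^2\asymp p$, $s_{q+1}^2-s_n^2\le C\sqrt{np}$ and $s_q^2-s_n^2\ge cn\lambda^2$. Hence $\widehat q=q$ on the event of that lemma.

#### 4.2.2. Optimality

Let $q=1$ and $L\ge2$. Let the first $p_*$ entries of $\Psi$ be i.i.d. $N(0,1/p_*)$ and the others zero. Define the deficiency

$$\mathfrak D=\inf_{\mathcal K}\ \sup\ {\rm TV}\big(\text{law of }\mathcal K(X,Y),\,P_{\beta,\Sigma,\sigma}\big).$$

The supremum is over deterministic $(\beta,\Sigma,\sigma,H,\phi)$ satisfying (A1) and (A3). The infimum is over all randomized maps, with no limit on computation.

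**Theorem 2.** *There are absolute constants $c,C>0$ such that, for $n\ge C$, we have $\mathfrak D\ge c$ in each of the following cases:*

*(a) $C\le p_*\le cn$, for any $p\ge p_*$, $\lambda$ and $\rho$;*

*(b) $p_*=p\ge n$ and $\varepsilon\ge C$.*

The proof is in Appendix B. Together with Theorem 1, part (a) says how dense a strong confounder must be: the threshold for the number of affected covariates is of order $n$. Part (b) shows that both strength terms in (6) are necessary when $\rho\asymp1$. It also shows that $\sqrt{p/n}$ is the threshold when $\rho=0$. These are limits for reproducing the whole oracle sample, and an individual task may require less.

#### 4.2.3. Validity of downstream inference

Applying (5) to the loss of a procedure and using Markov's inequality gives the following.

**Corollary 1.** *Let $\delta$ be the right-hand side of (5). Fix a possibly randomized procedure and a loss with values in $[0,1]$ that does not depend on $\Psi$. Outside a set of loading matrices of probability at most $\sqrt\delta$, the risk of the procedure on $(X^\circ,Y^\circ)$, given $\Psi$, is within $\sqrt\delta$ of its risk under $P_{\beta,\Sigma,\sigma}$.*

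When $\delta\to0$, the following results thus hold under hidden confounding, each with its original assumptions on $(\beta,\Sigma,\sigma)$.

- **Confidence intervals.** The ordinary debiased Lasso is asymptotically normal and efficient [30]. The intervals of [14] are valid without sparsity of $\Sigma^{-1}$. The results of [15] for sparsity beyond $\sqrt n$ also apply.
- **Variable selection.** For known $\Sigma$, model-X knockoffs [5] at level $\alpha$ have false discovery rate at most $\alpha+o(1)$.
- **Networks and causal effects.** Efficient inference on entries of $\Sigma^{-1}$ [26] carries over, as does the consistency of the PC algorithm [16] and of IDA [18].

Many procedures do not depend on the sign convention used for irrelevant covariates. For these, the loadings can be fixed.

**Corollary 2.** *Assume (A1) and (A3), and let $\Psi$ be deterministic with $L^{-1}{\rm I}\preceq\Psi\Psi^\intercal\preceq L{\rm I}$. Suppose that $\Sigma$ is block diagonal with blocks $I_0,\dots,I_J$, and that $\beta$ is supported on $I_0$. Let $f$, with values in $[0,1]$, be unchanged when all columns in any one of $I_1,\dots,I_J$ change sign. Then*

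$$\Big|\mathbb Ef(X^\circ,Y^\circ)-\int f\,dP_{\beta,\Sigma,\sigma}\Big|\le C(\varepsilon+\exp(-n)),$$

*where $\varepsilon$ is computed with $p_*=\min\{p,\,1/\max_j\|\Psi_{\cdot,I_j}\|_F^2\}$.*

## 5. Discussion

When $\varepsilon$ is small, Gaussian linear models with dense random confounding need no separate inferential theory. One transformation reproduces the sample of an oracle who observes the confounders.

The result has limits. The rotation relies on Gaussian errors and a linear response, so the nonlinear models of [22, 27, 32] are not covered. The lower bounds concern one confounder, and we do not know whether the dependence on $q$ in (2) is optimal. We also leave open the exact deficiency when $p/n$ tends to a constant.

## Appendix A. Intermediary Results and Proof of Theorem 1

We first show that, given the leading singular vectors and values, the output is nearly Gaussian with low-rank errors in its mean and covariance. These errors are not small, but they point in nearly orthogonal directions in two independent copies of the data. A second moment calculation then shows that they cannot be detected. The four lemmas are proved in Appendix C.

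Put

$$\kappa=1+\frac p{n\lambda^2},\quad\mu={\rm Tr}\,\Sigma\asymp p,\quad w=C_1\sqrt{np},\quad g=\frac{n\lambda^2}{4L},\quad\Gamma=U_\perp^\intercal H,\quad X_\perp=U_\perp^\intercal X.$$

With $Q=\Psi^\intercal(\Psi\Psi^\intercal)^{-1/2}$, define

$$\mathcal G_0=\big\{L^{-1}{\rm I}\preceq\Psi\Psi^\intercal\preceq L{\rm I},\ \ \|EE^\intercal-\mu{\rm I}\|\le w/2,\ \ \|EQ\|^2\le C_1n/2\big\}.$$

For a large constant $C_1\ge1$, Bernstein's inequality and a net argument give $\mathbb P(\mathcal G_0^c)\le\eta+C\exp(-n)$. Lemmas 1–3 assume (A1)–(A3) and $\lambda^2\ge C_0\sqrt{p/n}$ for a sufficiently large constant $C_0$. In particular, $g\ge4w$.

### A.1. Spectral bounds

**Lemma 1.** *On $\mathcal G_0$:*

*(i) $\mu+g\le s_q^2\le s_1^2\le\mu+C\|H\|^2$, and $|s_i^2-\mu|\le w$ for $i>q$;*

*(ii) $\|\Gamma\|^2\le Cn\kappa$, $\ \|\Gamma\Psi V\|^2\le Cn$ and $\|\Lambda^{-1}U^\intercal H\|\le C$.*

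### A.2. Conditional law of the residual

Attach an independent uniform sign to each pair $(u_i,v_i)$. This does not affect the law of (4). Let $\pi$ be the conditional law of $X_\perp$ given $(\Psi,U,\Lambda,V)$. Let $\gamma$ be the law of $Z=\Gamma\Psi+G\Sigma^{1/2}$ conditioned on $ZV=0$, where $G$ is standard Gaussian and $\Gamma,\Psi,V$ are held fixed.

**Lemma 2.** *If $s_q^2\ge\mu+g$, then*
$${\rm TV}(\pi,\gamma)\le Cq\sqrt{np}/g+C\,\pi\big(\|X_\perp\|^2>\mu+w\big).$$

### A.3. Delocalization

**Lemma 3.** *Let $Z\in\mathbb R^{p\times4q}$ be deterministic with $\|Z\|\le1$. Then*

$$\mathbb E\exp\big(t\|\Psi Z\|_F^2\big)\le\exp(Ctq^2/p_*)\quad\text{for }0\le t\le cp_*,$$

$$\mathbb E\exp\big(t\|V^\intercal Z\|_F^2\,\mathbf 1_{\mathcal G_0}\big)\le\exp(Ctq^2/p_*)\quad\text{for }0\le t\le cp_*/\kappa^2.$$

### A.4. A second moment bound

Let $\mathbb E_0$ denote expectation under the standard Gaussian law on $\mathbb R^{m\times d}$.

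**Lemma 4.** *For $j=1,2$, let $M_j\in\mathbb R^{m\times d}$, and let $\Delta_j=B_jD_jB_j^\intercal$ with $D_j$ symmetric, $\|B_j\|\le K$, $\|D_j\|\le1$ and $\|\Delta_j\|\le1-1/K$. Let $\ell_j$ be the density, relative to the standard Gaussian law, of $O\{M_j+G({\rm I}+\Delta_j)^{1/2}\}$. Here $O$ is Haar and $G$ is an independent standard Gaussian matrix. Then, for a constant $C_K$ depending only on $K$,*

$$\log\mathbb E_0[\ell_1\ell_2]\le C_K\big(m\|B_1^\intercal B_2\|_F^2+\|M_1B_2\|_F^2+\|M_2B_1\|_F^2+m^{-1}\|M_1M_2^\intercal\|_F^2\big).$$

### A.5. Proof of Theorem 1

We may assume that $\varepsilon$ is below a small constant. Since $p_*\le p$, (2) and (A3) give

$$q\sqrt{n/p}\le\varepsilon,\qquad q\sqrt{p/n}\,/\lambda^2\le\varepsilon,\qquad\|\phi\|^2/\sigma^2\le\rho/\lambda^2\le\varepsilon/(\kappa\sqrt n).\tag{7}$$

Thus Lemmas 1–3 apply.

**Step 1: whitening and conditioning.** The matrix

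$$W=\big(X^\circ\Sigma^{-1/2},\ (Y^\circ-X^\circ\beta)/\sigma\big)\in\mathbb R^{m\times(p+1)}$$

is a bijective function of the output. Under $P_{\beta,\Sigma,\sigma}$, the same function is standard Gaussian. We therefore regard $f$ as a function of $W$.

Put $R=(V^\intercal\Sigma V)^{-1/2}$ and $r=\Lambda^{-1}U^\intercal(H\phi+e)/\sigma$, and define

$$a=\begin{pmatrix}\Sigma^{1/2}VR\\0\end{pmatrix},\qquad b=\begin{pmatrix}\Sigma^{-1/2}V\\r^\intercal\end{pmatrix},\qquad B=(a,b),\qquad\bar\Psi=(\Psi\Sigma^{-1/2},\ \phi/\sigma).$$

Then $a^\intercal a={\rm I}_q$, $b^\intercal a=R$, and

$$W=O\big\{\big(X_\perp\Sigma^{-1/2},\ \Gamma\phi/\sigma+U_\perp^\intercal e/\sigma\big)+\xi b^\intercal\big\}.\tag{8}$$

Write $\xi=\tau\xi_1+\sqrt{1-\tau^2}\,\xi_2$, where $\xi_1,\xi_2$ are independent standard Gaussian matrices and $\tau^2=1/(2L+2)$. We condition on

$$\vartheta=(\Psi,U,\Lambda,V,U^\intercal e,\xi_2).$$

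Given $\vartheta$, the variables $X_\perp$, $U_\perp^\intercal e/\sigma$, $\xi_1$ and $O$ are independent. The first has law $\pi$, and the next two are standard Gaussian. Let

$$\mathcal G=\mathcal G_0\cap\{\|U^\intercal e\|^2\le\sigma^2\sqrt p\}\cap\{\|\xi_2\|\le4\sqrt n\},\qquad\omega=\mathbb P(\mathcal G\mid\vartheta).$$

By Markov's inequality and the Gaussian bound for $\|\xi_2\|$, we have $\mathbb P(\mathcal G^c)\le\eta+q/\sqrt p+C\exp(-n)$. Any property of $\vartheta$ that holds on $\mathcal G$ holds almost surely on $\{\omega>0\}$. In particular, Lemma 1 and (7) give there

$$\|r\|^2\le C(\rho/\lambda^2+p^{-1/2})\le1.\tag{9}$$

**Step 2: Gaussian replacement.** By Lemmas 1 and 2 and (7),

$$\mathbb E[\omega\,{\rm TV}(\pi,\gamma)]\le C\varepsilon+C\,\mathbb P(\mathcal G^c).\tag{10}$$

Replace $\pi$ by $\gamma$ in (8). In whitened coordinates, conditioning on $ZV=0$ is orthogonal projection away from the columns of $a$. The conditional law of $W$ becomes that of

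$$O\{(\Gamma\bar\Psi+G)({\rm I}-aa^\intercal)+\xi b^\intercal\}.$$

Call its density $\ell_\vartheta$. Since $\bar\Psi a=\Psi VR$, it has the form in Lemma 4 with

$$\Delta=-aa^\intercal+\tau^2bb^\intercal,\qquad M=\Gamma\bar\Psi+\Gamma_1B^\intercal,\qquad\Gamma_1=\big(-\Gamma\Psi VR,\ \sqrt{1-\tau^2}\,\xi_2\big).$$

On $\mathcal G$, Lemma 1 gives $\|\Gamma\|^2\le Cn\kappa$ and $\|\Gamma_1\|^2\le Cn$. By (9), $\tau^2\|b\|^2\le1/2$, so $\|B\|\le C$ and $\Delta\preceq{\rm I}/2$. For $x=ay+z$ with $a^\intercal z=0$,

$$x^\intercal({\rm I}+\Delta)x=\|z\|^2+\tau^2\|Ry+b^\intercal z\|^2\ge\|z\|^2+\tau^2\big(\tfrac12\|Ry\|^2-\|b^\intercal z\|^2\big)\ge\frac{\tau^2}{2L}\|x\|^2.$$

Hence $\|\Delta\|\le1-c$, and Lemma 4 applies with $K$ depending only on $L$.

**Step 3: two independent copies.** Use primes for an independent copy of all random variables. On $\mathcal G\cap\mathcal G'$, Lemma 4 bounds $\log\mathbb E_0[\ell_\vartheta\ell_{\vartheta'}]$ by

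$$Cn\big(\|B^\intercal B'\|_F^2+\kappa\|\bar\Psi B'\|_F^2+\kappa\|\bar\Psi'B\|_F^2+\kappa^2\|\bar\Psi\bar\Psi'^\intercal\|_F^2\big).$$

Split each matrix product into the contributions of the first $p$ coordinates and the last one. By (7) and (9), the last coordinate contributes at most $Cn(\kappa\rho/\lambda^2+p^{-1/2})^2\le C\varepsilon^2$. For the others, put

$$Z=(2L^2)^{-1}\big(\Sigma V,\ V,\ \Sigma^{-1}V,\ \Sigma^{-1}\Psi^\intercal\big)\mathbf 1_{\mathcal G},$$

so that $\|Z\|\le1$. On $\mathcal G\cap\mathcal G'$ we obtain $\log\mathbb E_0[\ell_\vartheta\ell_{\vartheta'}]\le\mathcal E$, where

$$\mathcal E=C\varepsilon^2+Cn\|V^\intercal Z'\|_F^2\mathbf 1_{\mathcal G_0}+Cn\kappa^2\big(\|\Psi Z'\|_F^2+\|\Psi'Z\|_F^2\big)\ge0.$$

Apply Hölder's inequality to the three random terms, and then Lemma 3 to each, conditionally on the other copy. The ranges of $t$ are respected because $n\kappa^2q^2/p_*\le\varepsilon^2$ is small. This gives $\mathbb E\exp(\mathcal E)\le\exp(C\varepsilon^2)$.

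**Step 4: conclusion.** Let $\chi$ be any indicator function of $\Psi$. By Cauchy–Schwarz,

$$\begin{aligned}\big(\mathbb E[\chi\omega\,\mathbb E_0\{f(\ell_\vartheta-1)\}]\big)^2&\le\mathbb E_0\big[(\mathbb E[\chi\omega(\ell_\vartheta-1)])^2\big]\\&=\mathbb E\big[\chi\chi'\mathbf 1_{\mathcal G}\mathbf 1_{\mathcal G'}(\mathbb E_0[\ell_\vartheta\ell_{\vartheta'}]-1)\big]\\&\le\mathbb E\exp(\mathcal E)-1\le C\varepsilon^2.\end{aligned}$$

Together with (10) and $\mathbb E(1-\omega)=\mathbb P(\mathcal G^c)$, this yields

$$\big|\mathbb E[\chi\,(f(W)-\mathbb E_0f)]\big|\le C(\varepsilon+\eta+\exp(-n)).$$

Take for $\chi$ the indicator of $\{\mathbb E[f(W)\mid\Psi]\ge\mathbb E_0f\}$, and then that of its complement. Adding the two bounds proves (5). ∎

## Appendix B. Proof of Theorem 2

It suffices to take $L=2$. We repeatedly use the following consequence of the definition of $\mathfrak D$. For any prior and any decision problem, the best success probability with confounded data is at least the best one with unconfounded data, minus $\mathfrak D$.

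For part (b), put $\nu=\kappa/\lambda^2$, so that

$$\varepsilon=\sqrt{n/p}+\sqrt{p/n}\,/\lambda^2+\rho\sqrt n\,\nu.$$

Section B.2 treats $\lambda^2\le\alpha\sqrt{p/n}$ for a small constant $\alpha$. Section B.3 treats $\lambda^2\ge C_2\sqrt{p/n}$ and $\rho\sqrt n\,\nu\ge K$ for large constants $C_2,K$. These cases suffice. Indeed, if $\lambda^2>\alpha\sqrt{p/n}$, a large $\varepsilon$ forces a large third term. Raising $\lambda^2$ to $C_2\sqrt{p/n}$, if necessary, shrinks the parameter set and changes $\nu$ by a bounded factor.

### B.1. Too few affected covariates

Take $\beta=0$, $\phi=0$ and $\sigma=1$. Let $\Sigma={\rm I}+P$, where $P$ projects onto a uniformly random subspace of dimension $\lfloor p_*/2\rfloor$ within the first $p_*$ coordinates. If $p_*\le cn$, the sample covariance of these coordinates in unconfounded data estimates $\Sigma$ within $1/4$ in spectral norm, with probability at least $0.95$.

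Now let $H=th$, with $h\sim N(0,{\rm I}_n)$ and $t\to\infty$. Then (A3) holds with probability tending to one. Put $u=\Psi^\intercal/\|\Psi\|$. Given $(\Psi,E)$, the law of $Xu$ approaches $N(0,t^2\|\Psi\|^2{\rm I})$ in total variation. In the limit, the data are therefore no more informative than $(\Psi,E({\rm I}-uu^\intercal))$.

Let $J={\rm I}-2uu^\intercal$. Given $\Psi$, replacing $\Sigma$ by $J\Sigma J$ preserves both the prior and the law of these observations. Moreover,

$$\|\Sigma-J\Sigma J\|=2\sqrt{x(1-x)},\qquad x=u^\intercal Pu.$$

For large $p_*$, the variable $x$ concentrates at $1/2$, so this norm exceeds $1/2$ with probability at least $0.9$. By symmetry, no estimator is within $1/4$ of $\Sigma$ with probability above $0.55$. Hence $\mathfrak D\ge0.4$. ∎

### B.2. Strength below the spectral threshold

Again take $\beta=0$, $\phi=0$ and $\sigma=1$. For $j=1,2$, put $\alpha_j=j\alpha$ and $t_j=\alpha_j\sqrt{n/p}$. Let

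$$\Sigma_j=(1-t_j/n){\rm I},\qquad H=\sqrt{pt_j}\,h,$$

with $h$ uniform on the unit sphere of $\mathbb R^n$. Both choices satisfy (A3). Given $h$, the columns of $X$ are i.i.d. $N(0,{\rm I}+\Delta_h)$, where $\Delta_h=t_j(hh^\intercal-{\rm I}/n)$.

Let $h'$ be an independent copy and $\zeta=\langle h,h'\rangle$. Then

$${\rm Tr}(\Delta_h\Delta_{h'})=t_j^2(\zeta^2-1/n),\qquad\|\Delta_h\Delta_{h'}\|_F\le t_j^2(|\zeta|+3/n).$$

We use identity (14) below and the bound $-\log\det({\rm I}-A)\le{\rm Tr}A+\|A\|_F^2$ for $\|A\|\le1/2$. Since $p\ge n$, the $\chi^2$ divergence of the law of $X$ from the standard Gaussian law satisfies

$$1+\chi^2=\mathbb E\det({\rm I}-\Delta_h\Delta_{h'})^{-p/2}\le\mathbb E\exp\Big(\frac{\alpha_j^2}2(n\zeta^2-1)+\alpha_j^4(n\zeta^2+9/n)\Big)\le1+C\alpha^4.$$

The last step uses $\mathbb E\exp(tn\zeta^2)\le(1-2t)^{-1/2}$ for $0\le t<1/2$, which holds because the even moments of $\sqrt n\,\zeta$ are at most those of $N(0,1)$. The two confounded laws are therefore within $C\alpha^2$ in total variation.

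The two unconfounded designs consist of $(n-1)p$ independent normal variables whose variances differ by $\alpha/\sqrt{np}$. The central limit theorem for their sum of squares shows that their distance is at least $\alpha/10$ for large $n$. The triangle inequality gives $2\mathfrak D\ge\alpha/10-C\alpha^2$, which is a positive constant for small $\alpha$. ∎

### B.3. Residual confounding in the response

Take $\Sigma={\rm I}$, $\sigma=1$ and $H=\sqrt n\lambda h$, with $h$ uniform on the sphere. Choose $\phi$ so that $H\phi=\sqrt{n\rho'}\,h$, where $\rho'=K/(\sqrt n\,\nu)\le\rho$. Let $\theta=\sqrt p\,\beta\sim N(0,{\rm I}_p)$. The task is to find a unit vector $\widehat a$ for which $\langle\widehat a,\theta\rangle$ is large.

**A Gaussian calculation.** Suppose that we observe $\sqrt{x_i}\,\theta_i+N(0,\tau_i)$ with independent noises, for some orthonormal coordinates $\theta_i$ of $\theta$. Put $T=\sum_ix_i/(x_i+\tau_i)$. The posterior mean $\bar\theta$ satisfies $\mathbb E\|\bar\theta\|^2=T$ and ${\rm Var}\|\bar\theta\|^2\le2T$. The posterior covariance is at most ${\rm I}$. Hence every unit vector estimator satisfies

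$$\langle\widehat a,\theta\rangle\le\sqrt T+O_P(1),\tag{11}$$

with equality for $\widehat a=\bar\theta/\|\bar\theta\|$. Here $O_P(1)$ denotes a variable whose second moment is bounded by an absolute constant.

**Unconfounded data.** In this case $T=T_0=\sum_ix_i/(x_i+1)$, where the $x_i$ are the eigenvalues of $GG^\intercal/p$ and $G$ is an $(n-1)\times p$ standard Gaussian matrix. Let $t_0=\mathbb ET_0\asymp n$. By interlacing, replacing one row changes $T_0$ by at most one. The Efron–Stein inequality gives ${\rm Var}\,T_0\le n$. Thus the value $\sqrt{t_0}+O_P(1)$ is attained.

**Confounded data.** The rows of $X$ orthogonal to $h$ form an $(n-1)\times p$ standard Gaussian matrix $G$, and $s_i(G)\le s_i\le s_{i-1}(G)$ whenever these are defined. Together with Lemma 1, this shows that, with probability $1-o(1)$,

$$s_1^2-s_i^2\asymp n\lambda^2\ \ (i\ge2),\qquad s_i^2\asymp p\ \ (2\le i\le n/2).\tag{12}$$

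Put $y=(u_i^\intercal h)_{i\ge2}$. With probability $1-o(1)$, we also have $\|y\|^2=\|\Gamma\|^2/(n\lambda^2)\le C\nu\le1/2$, provided $C_2$ is large.

Given $h$, the columns of $X$ are i.i.d. $N(0,{\rm I}+n\lambda^2hh^\intercal/p)$. Given $X$, the sign of $u_1^\intercal h$ is therefore uniform and independent of $y$. The density of $y$ on the unit ball is proportional to

$$(1-\|y\|^2)^{-1/2}\exp\Big(-\sum_{i\ge2}\frac{y_i^2}{2d_i}\Big),\qquad d_i=\frac\kappa{s_1^2-s_i^2}.$$

Under (12), $d_i\asymp\nu/n$ and $\sum_id_i\le1/4$. We make two replacements.

First, draw $y$ from $N(0,{\rm diag}(d_i))$ and set $|u_1^\intercal h|=(1-\|y\|^2)_+^{1/2}$. This Gaussian law gives the unit ball mass at least $3/4$. On $\{\|y\|^2\le1/2\}$, the true density is thus at most twice the Gaussian one.

Second, replace $|u_1^\intercal h|$ by $(1-\sum_id_i)^{1/2}$. This shifts the mean of $u_1^\intercal Y$, which has unit noise variance. The cost in total variation is at most

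$$C\sqrt{n\rho'}\ \mathbb E\Big|\|y\|^2-\sum_id_i\Big|\le C\sqrt{\rho'}\,\nu\le C\sqrt K\,n^{-1/4}.$$

After revealing the sign of $u_1^\intercal h$, we have the Gaussian model of (11) with $x_i=s_i^2/p$ and $\tau_1=1$. For $i\ge2$, $\tau_i-1=n\rho'd_i\asymp K/\sqrt n$. By (12) and interlacing, $T\le1+T_0-cK\sqrt n$. Every estimator in this model therefore satisfies

$$\langle\widehat a,\theta\rangle\le\sqrt{t_0}-c'K+O_P(1).$$

Take $K$ large and then $n$ large. The event $\{\langle\widehat a,\theta\rangle\ge\sqrt{t_0}-c'K/2\}$ has probability at least $0.9$ for the best unconfounded estimator. Its probability is at most $0.1$ in the replaced model, and hence at most $0.2+o(1)$ in the confounded model. Thus $\mathfrak D\ge0.6$. ∎

## Appendix C. Additional Proofs

### C.1. Proof of Lemma 1

Put $F=XQ=H(\Psi\Psi^\intercal)^{1/2}+EQ$. Since $X({\rm I}-QQ^\intercal)=E({\rm I}-QQ^\intercal)$,

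$$XX^\intercal-\mu{\rm I}=FF^\intercal+\mathcal N,\qquad\mathcal N=EE^\intercal-\mu{\rm I}-EQQ^\intercal E^\intercal,\qquad\|\mathcal N\|\le w.$$

The smallest singular value of $F$ is at least $\lambda\sqrt{n/L}-\sqrt{C_1n}\ge\sqrt{2g}$, and $\|F\|\le C\|H\|$. Weyl's inequality gives (i).

By (i), $\|U_\perp^\intercal(XX^\intercal-\mu{\rm I})\|\le w$. Hence $\|U_\perp^\intercal FF^\intercal\|\le2w$ and $\|U_\perp^\intercal F\|^2\le2w^2/g$. From $H=(F-EQ)(\Psi\Psi^\intercal)^{-1/2}$ we get

$$\|\Gamma\|^2\le C(w^2/g+n)\le Cn\kappa.$$

Next, $H\Psi=(F-EQ)Q^\intercal$ and $Q^\intercal V=F^\intercal U\Lambda^{-1}$. Since $s_q^2\ge\mu\ge p/L$,

$$\|\Gamma\Psi V\|\le\|U_\perp^\intercal FF^\intercal\|/s_q+\|EQ\|\le C\sqrt n,$$

$$\|\Lambda^{-1}U^\intercal H\|\le\sqrt L\,\big(\|V^\intercal Q\|+\|EQ\|/s_q\big)\le C.\qquad∎$$

### C.2. Proof of Lemma 2

In SVD coordinates, Lebesgue measure on $\mathbb R^{n\times p}$ is proportional to

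$$\prod_is_i^{p-n}\prod_{i<j}(s_i^2-s_j^2)\,ds$$

times the invariant measures of the left and right frames [19]. The factors involving only $s_{q+1},\dots,s_n$ are exactly the corresponding Jacobian for $(n-q)\times(p-q)$ matrices. The Gaussian density of $X$ given $\Psi$ factors over $U^\intercal X=\Lambda V^\intercal$ and $X_\perp$. Consequently, the density $\varphi=d\pi/d\gamma$ satisfies

$$\varphi(Z)\propto\mathbf 1\{\|Z\|<s_q\}\prod_{i\le q}\det(s_i^2{\rm I}-ZZ^\intercal).$$

Let $\chi(Z)$ equal one for $\|Z\|^2\le\mu+w$ and zero for $\|Z\|^2\ge\mu+2w$, and interpolate linearly in $\|Z\|$. Its Lipschitz constant is at most $2\sqrt{\mu+2w}/w\le C$. On its support,

$$\|\nabla\log\varphi(Z)\|_F=2\Big\|\sum_{i\le q}(s_i^2{\rm I}-ZZ^\intercal)^{-1}Z\Big\|_F\le\frac{2q\|Z\|_F}{g-2w}\le\frac{Cq\sqrt{np}}g.$$

We use the Gaussian $L^1$ Poincaré inequality [25]. If $\gamma$ is Gaussian with covariance at most $L{\rm I}$ and $F$ is Lipschitz, then

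$$\int\Big|F-\int F\,d\gamma\Big|\,d\gamma\le C\int\|\nabla F\|_F\,d\gamma.$$

Apply it to $F=\varphi\chi$, and put $\delta=\pi(\|Z\|^2>\mu+w)$. Then

$$\int|\varphi-1|\,d\gamma\le2\delta+C\int\big(\chi\|\nabla\log\varphi\|_F+\|\nabla\chi\|_F\big)\,d\pi\le C\delta+\frac{Cq\sqrt{np}}g.\qquad∎$$

### C.3. Proof of Lemma 3

Suppose that a random $k\times p$ matrix $\Xi$ satisfies $\mathbb E\exp\langle A,\Xi\rangle\le\exp(v\|A\|_F^2/2)$ for all $A$. For deterministic $S\succeq0$, write

$$\exp\big(t\,{\rm Tr}(\Xi S\Xi^\intercal)\big)=\mathbb E_G\exp\big(\sqrt{2t}\,\langle GS^{1/2},\Xi\rangle\big)$$

with $G$ standard Gaussian. Integrating over $\Xi$ first gives

$$\mathbb E\exp\big(t\,{\rm Tr}(\Xi S\Xi^\intercal)\big)\le\det({\rm I}-2tvS)^{-k/2}\le\exp(2tvk\,{\rm Tr}S)\quad\text{if }tv\|S\|\le1/4.\tag{13}$$

The choice $\Xi=\Psi$ and $S=ZZ^\intercal$ proves the first claim.

For the second claim, let $U_a$ and $U_b$ be orthonormal bases of the column space of $H$ and its complement. Put $X_a=U_a^\intercal X$, $E_a=U_a^\intercal E$ and $E_b=U_b^\intercal E$. The $2q\times p$ matrix $\Xi$ obtained by stacking $\Psi$ and $E_a/\sqrt p$ is independent of $E_b$. It satisfies the hypothesis of (13) with $v=L/p_*$.

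Work on $\mathcal G_0$, where $\|E_bE_b^\intercal-\mu{\rm I}\|\le w\le g/4$. Since $X^\intercal X=X_a^\intercal X_a+E_b^\intercal E_b$, we have

$$(s_i^2{\rm I}-E_b^\intercal E_b)v_i=s_iX_a^\intercal U_a^\intercal u_i.$$

For $i\le q$, it follows that

$$v_i^\intercal=s_i^{-1}u_i^\intercal U_aX_a\big\{{\rm I}+E_b^\intercal(s_i^2{\rm I}-E_bE_b^\intercal)^{-1}E_b\big\}.$$

Expand the inverse around $(s_i^2-\mu){\rm I}$. With $D={\rm diag}(g/(s_i^2-\mu))_{i\le q}\preceq{\rm I}$, this gives

$$V^\intercal Z=\sum_{k\ge0}D^k\Lambda^{-1}U^\intercal U_aX_aZ_k,$$

where $Z_0=Z$ and $Z_k=g^{-k}E_b^\intercal(E_bE_b^\intercal-\mu{\rm I})^{k-1}E_bZ$ for $k\ge1$. The matrices $Z_k$ depend only on $E_b$. Moreover,

$$\Lambda^{-1}U^\intercal U_aX_a=\big(\Lambda^{-1}U^\intercal H,\ \sqrt p\,\Lambda^{-1}U^\intercal U_a\big)\,\Xi,$$

and the first factor has norm at most $C$ by Lemma 1. Cauchy–Schwarz now yields

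$$\|V^\intercal Z\|_F^2\,\mathbf 1_{\mathcal G_0}\le C\,{\rm Tr}(\Xi S\Xi^\intercal),\qquad S=\mathbf 1\{\|E_bE_b^\intercal-\mu{\rm I}\|\le w\}\sum_{k\ge0}2^kZ_kZ_k^\intercal.$$

On the event defining $S$, we have $\|E_b\|^2\le Cp$. For $k\ge1$, this gives $\|Z_k\|\le C4^{-k}p/g$ and $\|Z_k\|_F\le C4^{-k}\sqrt p\,\|E_bZ\|_F/g$. Since $p/g\le C\kappa$ and $g^2\ge np$,

$$\|S\|\le C\kappa^2,\qquad{\rm Tr}S\le C\big(q+\|E_bZ\|_F^2/n\big).$$

Apply (13) to $\Xi$, conditionally on $E_b$. For $t\le cp_*/\kappa^2$, the expectation in the lemma is at most

$$\exp(Ctq^2/p_*)\ \mathbb E\exp\Big(\frac{Ctq}{np_*}\|E_bZ\|_F^2\Big).$$

A second use of (13), for $E_b$ with $v=L$, bounds the last factor by $\exp(Ctq^2/p_*)$. ∎

### C.4. Proof of Lemma 4

Let $l_j$ be the density of $N(x_j,{\rm I}+\Delta_j)$ relative to $N(0,{\rm I}_d)$. With $y=x_2+\Delta_2x_1$,

$$\mathbb E_0[l_1l_2]=\det({\rm I}-\Delta_1\Delta_2)^{-1/2}\exp\Big(x_1^\intercal x_2+\tfrac12x_1^\intercal\Delta_2x_1+\tfrac12y^\intercal({\rm I}-\Delta_1\Delta_2)^{-1}\Delta_1y\Big).\tag{14}$$

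For positive definite $\Delta_j$, the left-hand side equals $\mathbb E\exp\langle z_1,z_2\rangle$ with independent $z_j\sim N(x_j,\Delta_j)$, and two Gaussian integrations give (14). Both sides are analytic on the connected set of symmetric matrices with $\|\Delta_j\|<1$. The identity therefore holds on that whole set.

Both $|{\rm Tr}(\Delta_1\Delta_2)|$ and $\|\Delta_1\Delta_2\|_F^2$ are at most $C_K\|B_1^\intercal B_2\|_F^2$. For $k\ge2$,

$$|{\rm Tr}\{(\Delta_1\Delta_2)^k\}|\le\|\Delta_1\Delta_2\|_F^2\,(1-1/K)^{2k-4}.$$

The power series of the logarithm gives $-\log\det({\rm I}-\Delta_1\Delta_2)\le C_K\|B_1^\intercal B_2\|_F^2$. Next,

$$({\rm I}-\Delta_1\Delta_2)^{-1}\Delta_1=\Delta_1+\Delta_1\Delta_2({\rm I}-\Delta_1\Delta_2)^{-1}\Delta_1=B_1\widetilde DB_1^\intercal$$

with $\|\widetilde D\|\le C_K$. Thus the two quadratic terms in (14) are at most $C_K(\|B_2^\intercal x_1\|^2+\|B_1^\intercal x_2\|^2)$.

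Given independent rotations $O_1,O_2$, apply (14) to the $m$ rows of $O_1M_1$ and $O_2M_2$ and multiply. This produces the first three terms of the lemma and the factor $\exp\langle O_1^\intercal O_2,M_1M_2^\intercal\rangle$.

To average this factor, take the polar decomposition $G=OP$ of an $m\times m$ standard Gaussian matrix. Here $O$ is Haar and independent of $P$, and $\mathbb EP=c_m{\rm I}$. Since $\mathbb E\,{\rm Tr}P^2=m^2$ and $\mathbb E\,{\rm Tr}P^4\le3m^3$, Hölder's inequality gives $c_m^2\ge m/3$. By Jensen's inequality,

$$\mathbb E\exp\langle O,A\rangle\le\mathbb E\exp(\langle G,A\rangle/c_m)\le\exp\big(3\|A\|_F^2/(2m)\big).$$

The choice $A=M_1M_2^\intercal$ gives the last term. ∎

### C.5. Proof of Corollary 2

Let $S$ be a diagonal matrix that assigns an independent uniform sign to each of the blocks $I_0,\dots,I_J$. By Hoeffding's lemma and Cauchy–Schwarz, $\Psi S$ satisfies (A2) with the stated $p_*$ and $\eta=0$.

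Suppose that the sign on $I_0$ is positive. Then $S\beta=\beta$, and $ES$ has the law of $E$. Hence $(XS,Y)$ follows (3) with loading matrix $\Psi S$. The transform depends on $X$ only through $XX^\intercal$, so its output is $(X^\circ S,Y^\circ)$, and the value of $f$ is unchanged.

The conditional expectation in (5) therefore equals $\mathbb Ef(X^\circ,Y^\circ)$ for half of all sign patterns. The claim follows from Theorem 1 after doubling the constant. ∎
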